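\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}

\begin{document}

\title{On a problem of Erd\H{o}s and Tur\'an on the relative order of consecutive gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

The simplest question one can ask about a block of neighbouring gaps between primes is which of them are the larger ones. We write $\mathcal P$ for the set of primes, $p_n$ for its $n$th element, and
\begin{equation}
d_n=p_{n+1}-p_n .
\end{equation}

Erd\H{o}s and Tur\'an \cite{ET} proved in 1948 that $d_{n+1}>d_n$ and $d_{n+1}<d_n$ both have infinitely many solutions, and Erd\H{o}s \cite{Erd1} showed that both hold for a positive proportion of all $n$. Erd\H{o}s and Tur\'an went on to ask (see also the account in \cite{Spi}) whether the signs of
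\begin{equation}
\label{eq:signs}
d_{n+2}-d_{n+1},\quad d_{n+3}-d_{n+2},\quad\dots,\quad d_{n+k+1}-d_{n+k}
\end{equation}
can be prescribed at will for infinitely many $n$. A finer form of the problem asks which of the $k!$ orderings by size are taken by
\begin{equation}
\label{eq:block}
d_{n+1},\ d_{n+2},\ \dots,\ d_{n+k}.
\end{equation}

The Maynard--Tao method \cite{May1} has produced orderings of a few special shapes. Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} obtained increasing and decreasing blocks of any length (see also \cite{Shi}). Spiro \cite{Spi} treated three gaps with the largest in the middle. Pintz \cite{Pin} showed that one gap can exceed any given number of its neighbours on both sides by an arbitrarily large factor.

There are also general results about the vectors \eqref{eq:block}, due to Erd\H{o}s \cite{Erd2}, Hildebrand and Maier \cite{HM}, and Banks, Freiberg and Maynard \cite{BFM}. For the purpose of counting orderings they lose too much. The usual sieve bound for $k+1$ primes exceeds the expected value by a factor larger than $k!$. In \cite{BFM} the $k+1$ primes are located among $8k^2+8k$ possible positions, and the number of ways of doing so is again larger than $k!$. The question of arbitrary orderings came up recently in work of Nieuwveld \cite{Nie} on definability, where it had to be circumvented. We know of no published lower bound for the number of orderings of \eqref{eq:block}, or of sign sequences of \eqref{eq:signs}, which grows faster than a power of $k$.

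We will show that at least $k!/119^k$ orderings occur, each for a set of $n$ of positive upper density. This determines their number up to a factor $e^{O(k)}$. We will also show that exponentially many sign sequences occur, and that \emph{all} orderings occur if the indices in \eqref{eq:block} are replaced by an arithmetic progression with a suitable difference. The results are unconditional. They fall short of the question of Erd\H{o}s and Tur\'an in its original form, which remains open.

\section{Some remarks and quantitative forms of the Erd\H{o}s--Tur\'an problem}
\label{sec:2}

Distinct real numbers $y_1,\dots,y_k$ \emph{have ordering} $\sigma\in S_k$ if $y_i<y_j$ exactly when $\sigma(i)<\sigma(j)$. We call $\sigma$ \emph{frequent} if the set of $n$ for which the gaps \eqref{eq:block} are distinct and have ordering $\sigma$ has positive upper density. Frequent sign sequences in $\{+,-\}^k$ are defined in the same way by means of \eqref{eq:signs}. Let $F(k)$ be the number of frequent orderings of length $k$, and $G(k)$ the number of frequent sign sequences of length $k$. We put $F(0)=G(0)=1$. The Poisson model for the primes (cf.\ \cite{Gal}) predicts the following.

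\begin{conj}
$F(k)=k!$, and consequently $G(k)=2^k$, for every $k$.
\end{conj}

Our main result is

\begin{theorem}
\label{th:1}
For every natural number $k$ we have
\begin{equation}
F(k)\geqslant \frac{k!}{(16e^2)^k}>\frac{k!}{119^k}.
\end{equation}
In particular, $\log F(k)=k\log k+O(k)$.
\end{theorem}

\begin{remark}
Every block of adjacent entries of a frequent ordering has a frequent ordering. Disjoint blocks of a uniformly random permutation have independent, uniformly distributed orderings. Hence
\begin{equation}
\label{eq:submult}
\frac{F(k+l)}{(k+l)!}\leqslant\frac{F(k)}{k!}\cdot\frac{F(l)}{l!}.
\end{equation}
So a single missing ordering would cause an exponential loss, and a lower bound $k!\,e^{-o(k)}$ would already imply the Conjecture.
\end{remark}

From Theorem~\ref{th:1} we will deduce the full analogue of the Conjecture for equally spaced indices.

\begin{theorem}
\label{th:2}
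For every $k\geqslant2$ there is a natural number $r$ such that each of the $k!$ orderings is taken by
\begin{equation}
d_{n+r},\ d_{n+2r},\ \dots,\ d_{n+kr}
\end{equation}
for a set of $n$ of positive upper density. The numbers $r$ with this property have positive lower density.
\end{theorem}

Theorem~\ref{th:1} gives no information about $G(k)$, since the number of alternating permutations alone is of order $(2/\pi)^kk!$. A separate argument will yield

\begin{theorem}
\label{th:3}
There is an absolute constant $c>1$ such that $G(k)\geqslant c^k$ for every $k$.
\end{theorem}

All the information we need about primes is contained in the next statement. Consider a finite set of real numbers whose consecutive differences, from left to right, are $D_1,\dots,D_r$. We call the set \emph{frequent} if, for every $\delta>0$, the integers $n$ satisfying
\begin{equation}
\label{eq:frequent}
\left|\log\frac{d_{n+a}}{d_{n+b}}-\log\frac{D_a}{D_b}\right|\leqslant\delta
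\qquad(1\leqslant a,b\leqslant r)
\end{equation}
have positive upper density. Sets with at most two elements are frequent. If the differences of a frequent set are distinct, then their ordering and their sign sequence are frequent.

\begin{theorem}
\label{th:4}
Let $0<\varepsilon<1$, $L\geqslant1$ and $K\geqslant K_0(\varepsilon,L)$, and put $\rho=L/K$. For any real numbers $\beta_1<\dots<\beta_K$ there is a random subset $T$ of $\{1,\dots,K\}$ such that $\{\beta_i:i\in T\}$ is always frequent, and
\begin{gather}
\label{eq:first}
(1-\varepsilon)\rho\leqslant\Prob(i\in T)\leqslant(1+\varepsilon)\rho\qquad(1\leqslant i\leqslant K),\\
\label{eq:second}
\Prob(i\in T,\ j\in T)\leqslant(4+\varepsilon)\rho^2\qquad(1\leqslant i<j\leqslant K).
\end{gather}
\end{theorem}

Theorem~\ref{th:4} is assembled from known ideas. These are the Maynard--Tao weights \cite{May1}, the upper bound for pairs of primes under these weights, which goes back to the Polymath project and to \cite{BFM}, and averaging over the shifts to obtain a positive proportion, as in \cite{GPY} and \cite{May2}. We give the proof in full, since we could not quote it in the form required.

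To apply it we let the increments $\beta_{s+1}-\beta_s$ have different orders of magnitude, so that each gap is governed by the largest increment it covers. This device is used by Pintz \cite{Pin}, and in the monotone case in \cite{BFT}. Counting over many labellings of one tuple was used by Lau \cite{Lau} for the parallel problem on residue classes of consecutive primes. The new step is to arrange the increments in random order and to show, from \eqref{eq:first} and \eqref{eq:second} alone, that specifying the governing increments costs only a bounded factor per gap.

\section{Proof of Theorem~\ref{th:4}}
\label{sec:3}

We need three lemmas. In statements involving $x$ we let $x\to\infty$, and the implied constants may depend on all the fixed data.

A \emph{test function} is the restriction to $[0,\infty)$ of a smooth, compactly supported real function on $\mathbb R$. For such an $f$ let $\ell(f)$ be the supremum of its support, and put
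\begin{equation}
\lambda_f(m)=\sum_{u\mid m}\mu(u)f\Bigl(\frac{\log u}{\log x}\Bigr).
\end{equation}
If a finite set $\mathcal H$ of integers occupies $\nu_p$ classes modulo $p$, we write
\begin{equation}
\mathfrak S_p=\Bigl(1-\frac{\nu_p}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-|\mathcal H|},
\qquad \mathfrak S(\mathcal H)=\prod_p\mathfrak S_p .
\end{equation}
The first lemma is proved by the method of \cite[Appendix D]{GT} and \cite{Pol}.

\begin{lemma}
\label{lem:1}
Fix test functions $f_{ij}$ $(1\leqslant i\leqslant r$, $1\leqslant j\leqslant a_i$, $a_i\geqslant1)$ with $\theta:=\sum_{i,j}\ell(f_{ij})<1/2$, and let $\Lambda_i=\prod_j\lambda_{f_{ij}}$. Uniformly for distinct integers $h_0,\dots,h_r\in[1,\log x]$ we have
\begin{align}
\label{eq:corr1}
\sum_{x<m\leqslant2x}\prod_{i=1}^r\Lambda_i(m+h_i)
&=\bigl(C\,\mathfrak S(h_1,\dots,h_r)+o(1)\bigr)\frac{x}{(\log x)^r},\\
\label{eq:corr2}
\sum_{\substack{x<m\leqslant2x\\ m+h_0\in\mathcal P}}\prod_{i=1}^r\Lambda_i(m+h_i)
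&=\bigl(C\,\mathfrak S(h_0,\dots,h_r)+o(1)\bigr)\frac{x}{(\log x)^{r+1}}.
\end{align}
Here $C=c_1\cdots c_r$, where $c_i$ depends only on $f_{i1},\dots,f_{ia_i}$, and $c_i=\int_0^\infty f_{i1}'f_{i2}'$ if $a_i=2$.
\end{lemma}

\begin{proof}
We treat the two sums together. For \eqref{eq:corr1} put
\[
X=x,\qquad \Omega_p=\mathbb Z/p\mathbb Z,\qquad \mathcal H=\{h_1,\dots,h_r\},
\]
and for \eqref{eq:corr2} put
\[
X=\operatorname{li}(2x)-\operatorname{li}(x),\qquad \Omega_p=(\mathbb Z/p\mathbb Z)\setminus\{-h_0\},\qquad \mathcal H=\{h_0,\dots,h_r\}.
\]
Open the divisor sums. For given squarefree $u_{ij}$ the conditions $u_{ij}\mid m+h_i$ confine $m$ to at most one class modulo the least common multiple $q\leqslant x^\theta$ of the $u_{ij}$. We replace the number of integers $m$ counted by $X$ times the probability of these conditions when the residues $m\bmod p$ are chosen independently and uniformly from the sets $\Omega_p$.

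Each $q$ arises from at most $O(1)^{\omega(q)}$ systems $(u_{ij})$, where $\omega(q)$ is the number of prime factors of $q$. So in the first case the total error is $O(x^{1/2})$. In the second case it is $O(x(\log x)^{-B})$ for every $B$, by the Cauchy--Schwarz inequality and the Bombieri--Vinogradov theorem, according to which
\[
\sum_{q\leqslant x^\theta}\max_{2\leqslant y\leqslant3x}\max_{(a,q)=1}
\Bigl|\pi(y;q,a)-\frac{\operatorname{li}(y)}{\varphi(q)}\Bigr|\ll_B\frac{x}{(\log x)^{B}}
\quad\text{for every } B.
\]

Write $f_{ij}(t)=\int e^{-(1+\ii\xi)t}\widehat f_{ij}(\xi)\,d\xi$ for $t\geqslant0$, with $\widehat f_{ij}$ rapidly decreasing, and put
\[
z_{ij}=\frac{1+\ii\xi_{ij}}{\log x},\qquad Q_i(p)=\prod_{j}\bigl(1-p^{-z_{ij}}\bigr).
\]
The main term becomes
\begin{equation}
\label{eq:main}
X\int\prod_pE_p\prod_{i,j}\widehat f_{ij}(\xi_{ij})\,d\xi_{ij},
\qquad
E_p=\frac1{|\Omega_p|}\sum_{a\in\Omega_p}\ \prod_{\substack{1\leqslant i\leqslant r\\ p\mid a+h_i}}Q_i(p).
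\end{equation}
The underlying series is bounded absolutely by $\prod_p\bigl(1+O(p^{-1-1/\log x})\bigr)\ll(\log x)^{O(1)}$. We may therefore restrict the integral to $|\xi_{ij}|\leqslant(\log x)^{1/2}$, where $z:=\max|z_{ij}|\ll(\log x)^{-1/2}$.

Let $A$ run over the non-empty subsets of $\{1,\dots,a_i\}$, and consider
\begin{equation}
Y=\prod_{i=1}^r\prod_A\zeta\Bigl(1+\sum_{j\in A}z_{ij}\Bigr)^{(-1)^{|A|}},
\end{equation}
with Euler factors $Y_p$. If $p>\log x$, the elements of $\mathcal H$ are distinct modulo $p$, so both $E_p$ and $Y_p$ equal
\[
1+\frac1p\sum_{i=1}^r\bigl(Q_i(p)-1\bigr)+O(p^{-2}).
\]
Thus $E_p/Y_p$ and $\mathfrak S_p$ are both $1+O(p^{-2})$ in this range. If $p\leqslant\log x$, then $Q_i(p)\ll z\log p$, and
\[
E_p=\frac{p-\nu_p}{|\Omega_p|}+O\Bigl(\frac{z\log p}{p}\Bigr),\qquad
Y_p=\Bigl(1-\frac1p\Bigr)^r+O\Bigl(\frac{z\log p}{p}\Bigr).
\]
Hence $E_p/Y_p=\mathfrak S_p+O(z\log p/p)$, where $\mathfrak S_p=1+O(1/p)$. Multiplying over all $p$ we obtain
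\begin{equation}
\prod_pE_p=Y\bigl(\mathfrak S(\mathcal H)+O((\log x)^{-1/3})\bigr),\qquad
\mathfrak S(\mathcal H)\ll(\log\log x)^{O(1)}.
\end{equation}
The pole of $\zeta$ gives
\[
Y=\frac{1+O(z)}{(\log x)^r}\prod_{i=1}^rR_i,\qquad
R_i=\prod_A\Bigl(\sum_{j\in A}(1+\ii\xi_{ij})\Bigr)^{-(-1)^{|A|}}.
\]
As $R_i$ has at most polynomial growth, we can insert these formulae into \eqref{eq:main} and extend the integral back to all $\xi_{ij}$. This proves the lemma with $c_i=\int R_i\prod_j\widehat f_{ij}(\xi_{ij})\,d\xi_{ij}$. If $a_i=2$, then
\[
R_i=(1+\ii\xi_{i1})(1+\ii\xi_{i2})\int_0^\infty e^{-(2+\ii\xi_{i1}+\ii\xi_{i2})t}\,dt,
\]
which gives the stated value of $c_i$.
\end{proof}

The second lemma is Gallagher's mean value theorem \cite{Gal} for boxes. We follow the proof of Ford \cite{For}.

\begin{lemma}
\label{lem:2}
Fix intervals $\mathcal I_1,\dots,\mathcal I_r\subset(0,1]$ of positive length. The sum of $\mathfrak S(h_1,\dots,h_r)$ over distinct integers $h_i$ with $h_i/\log x\in\mathcal I_i$ is asymptotic to $(\log x)^r\prod_i|\mathcal I_i|$.
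\end{lemma}

\begin{proof}
Put $y=\frac12\log\log x$. The number $\prod_{i<j}|h_i-h_j|$ has $O(y/\log y)$ prime factors exceeding $y$. It follows that $\prod_{p>y}\mathfrak S_p=1+O(1/\log y)$.

The product $\prod_{p\leqslant y}(1-\nu_p/p)(1-1/p)^{-r}$ is non-negative and periodic in each $h_i$, with period $\prod_{p\leqslant y}p=(\log x)^{1/2+o(1)}$. Its mean value is $1$, because the mean value of $1-\nu_p/p$ is $(1-1/p)^r$. Finally, it is $O((\log y)^r)$, so the tuples with a repeated entry contribute a negligible amount.
\end{proof}

For a function $\Phi(t_1,\dots,t_K)$ on $(0,\infty)^K$ put
\begin{equation}
I=\int\Phi^2,\qquad J_i=\int\Bigl(\int\Phi\,dt_i\Bigr)^2,\qquad
J_{ij}=\int\Bigl(\iint\Phi\,dt_i\,dt_j\Bigr)^2\quad(i\neq j),
\end{equation}
where the outer integrals are taken over the remaining variables.

\begin{lemma}
\label{lem:3}
Let $\tau,\varepsilon>0$ and $L\geqslant1$. Let $K$ be sufficiently large in terms of these, and put $\rho=L/K$. There is a finite sum $\Phi=\sum_\alpha\prod_{i=1}^K\Phi_{\alpha i}(t_i)$, with smooth $\Phi_{\alpha i}$ compactly supported in $(0,\infty)$ and $\sum_i\ell(\Phi_{\alpha i})<\tau$ for each $\alpha$, such that $I>0$ and
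\begin{equation}
\label{eq:IJ}
\Bigl|\frac{J_i}{I}-\rho\Bigr|<\frac{\varepsilon\rho}{10},\qquad
\frac{J_{ij}}{I}<\Bigl(1+\frac{\varepsilon}{10}\Bigr)\rho^2\qquad\text{for all } i\neq j.
\end{equation}
\end{lemma}

\begin{proof}
For $0<a\leqslant\tau/4$ let $g(t)=1/t$ on $[a,\tau/2]$ and $g(t)=0$ elsewhere. Then
\[
H:=\int g=\int tg(t)^2\,dt=\log\frac{\tau}{2a},\qquad V:=\int g^2=\frac1a-\frac2\tau .
\]
The quotient $H^2/V$ is positive, continuous in $a$, and tends to $0$ with $a$. For large $K$ we can therefore choose $a$ with $H^2/V=\rho$, and then $H\to\infty$ as $K\to\infty$.

Let $\Phi_0$ be the restriction of $\prod_ig(t_i)$ to the simplex $\Delta=\{t_i>0,\ \sum t_i<\tau\}$. If the $t_i$ are independent random variables with density $g^2/V$, their sum has mean $KH/V=L/H$. By Markov's inequality it is less than $\tau/2$ with probability at least $1-2L/(\tau H)$. Moreover, if $\sum_{j\neq i}t_j<\tau/2$, the restriction to $\Delta$ does not affect the integration over $t_i$. So for $\Phi_0$ we have, as $K\to\infty$,
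\[
I=(1+o(1))V^K,\qquad J_i=(1+o(1))H^2V^{K-1},\qquad J_{ij}\leqslant H^4V^{K-2}.
\]
Thus $\Phi_0$ satisfies \eqref{eq:IJ} for large $K$. The finite sums described in the lemma are dense in $L^2(\Delta)$, since they approximate the indicator function of every closed box in $\Delta$. As $I$, $J_i$ and $J_{ij}$ are continuous on $L^2(\Delta)$, the lemma follows.
\end{proof}

We turn to Theorem~\ref{th:4}. Choose $0<\tau<1/8$ so small that there is a test function $\chi$ with
\begin{equation}
\chi(0)=1,\qquad \ell(\chi)<\frac14-\tau,\qquad \int_0^\infty\chi'(t)^2\,dt\leqslant4+\frac\varepsilon2 .
\end{equation}
A smooth approximation to $\max\bigl(0,1-t/(\frac14-2\tau)\bigr)$ will do. Take $K$ and $\Phi$ from Lemma~\ref{lem:3}, and put $f_{\alpha i}(t)=\int_t^\infty\Phi_{\alpha i}$. None of this depends on the $\beta_i$.

After a translation and a dilation we may suppose that all $\beta_i$ lie in $(0,1/2]$. Let $\mathcal T$ be the family of those $T$ for which $\{\beta_i:i\in T\}$ is not frequent. As $\mathcal T$ is finite, there is a $\delta>0$ such that the set $\mathcal N$ of all $n$ which satisfy \eqref{eq:frequent} for some $T\in\mathcal T$ has density zero.

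Choose $0<\eta<1/2$ so small that the intervals $[\beta_i,\beta_i+\eta]$ are disjoint, and that moving each $\beta_i$ within its interval changes every $\log|\beta_j-\beta_i|$ by at most $\delta/2$. Fix $0<\kappa\leqslant1$ and put
\[
\mathcal I_i=[\kappa\beta_i,\ \kappa(\beta_i+\eta)],\qquad B=(\kappa\eta)^K .
\]
To each pair $(m,\mathbf h)$ with integers $x<m\leqslant2x$ and $h_i\in\mathcal I_i\log x$ we attach the weight
\begin{equation}
w(m,\mathbf h)=\Bigl(\sum_\alpha\prod_{i=1}^K\lambda_{f_{\alpha i}}(m+h_i)\Bigr)^2 .
\end{equation}
Expanding the square and using Lemmas~\ref{lem:1} and~\ref{lem:2}, we get
\begin{align}
\label{eq:total}
\sum_{m,\mathbf h}w(m,\mathbf h)&=(I+o(1))Bx,\\
\label{eq:extra}
\sum_{m,\mathbf h}w(m,\mathbf h)\sum_{\substack{1\leqslant h_0\leqslant\kappa\log x\\ h_0\neq h_1,\dots,h_K}}1_{\mathcal P}(m+h_0)&=(\kappa I+o(1))Bx .
\end{align}
If $m+h_i$ is prime, then $\lambda_{f_{\alpha i}}(m+h_i)=f_{\alpha i}(0)=\int\Phi_{\alpha i}$. Hence \eqref{eq:corr2}, with $h_i$ in the role of $h_0$, gives
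\begin{equation}
\label{eq:one}
\sum_{m,\mathbf h}w(m,\mathbf h)1_{\mathcal P}(m+h_i)=(J_i+o(1))Bx .
\end{equation}
If both $m+h_i$ and $m+h_j$ are prime, we make this substitution for both indices and afterwards majorize $1_{\mathcal P}(m+h_j)$ by $\lambda_\chi(m+h_j)^2$. The supports add up to less than $2\tau+2(1/4-\tau)=1/2$, so \eqref{eq:corr2} still applies. We obtain
\begin{equation}
\label{eq:two}
\sum_{m,\mathbf h}w(m,\mathbf h)1_{\mathcal P}(m+h_i)1_{\mathcal P}(m+h_j)
\leqslant\Bigl(\Bigl(4+\frac\varepsilon2\Bigr)J_{ij}+o(1)\Bigr)Bx .
\end{equation}

We also have
\begin{equation}
\label{eq:square}
\sum_m\Bigl(\sum_{\mathbf h}w(m,\mathbf h)\Bigr)^2\ll x .
\end{equation}
To see this, sort the pairs $\mathbf h,\mathbf h'$ according to the set of indices $i$ with $h_i=h_i'$. Since the $\mathcal I_i$ are disjoint, there are no other coincidences. If this set has $t$ elements, there are $2K-t$ distinct shifts. As $4\tau<1/2$, we may apply \eqref{eq:corr1} with $a_i=4$ at the common shifts and $a_i=2$ at the others. It gives
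\[
\sum_mw(m,\mathbf h)w(m,\mathbf h')\ll\bigl(\mathfrak S(\mathbf h\cup\mathbf h')+1\bigr)\frac{x}{(\log x)^{2K-t}},
\]
and \eqref{eq:square} follows from Lemma~\ref{lem:2}.

Now choose $(m,\mathbf h)$ at random with probability proportional to $w$, and let
\[
T=\{i:\ m+h_i\in\mathcal P\}.
\]
By \eqref{eq:IJ}, \eqref{eq:total}, \eqref{eq:one} and \eqref{eq:two}, this random set satisfies \eqref{eq:first} and \eqref{eq:second} for large $x$. By \eqref{eq:extra}, outside an event of probability at most $\kappa+o(1)$ the numbers $m+h_i$, $i\in T$, are consecutive primes $p_{n+1},p_{n+2},\dots$. If in addition $T\in\mathcal T$, then $n\in\mathcal N$ by the choice of $\eta$. In that case $m$ lies within $\log x$ of one of $o(x/\log x)$ primes, and so in a set of $o(x)$ integers. By \eqref{eq:total}, \eqref{eq:square} and the Cauchy--Schwarz inequality, this has probability $o(1)$. Therefore
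\begin{equation}
\Prob(T\in\mathcal T)\leqslant\kappa+o(1).
\end{equation}

The probability distributions on the subsets of $\{1,\dots,K\}$ which satisfy \eqref{eq:first} and \eqref{eq:second} form a compact set. We have shown that $\Prob(T\in\mathcal T)$ takes arbitrarily small values on it. Hence it vanishes for one of these distributions, and Theorem~\ref{th:4} is proved. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:1}}
\label{sec:4}

Fix $k$, and let $0<\gamma\leqslant1$ be any number with $F(k)\leqslant\gamma^kk!$. We have to show that $\gamma\geqslant1/(16e^2)$. By \eqref{eq:submult},
\begin{equation}
\label{eq:Fr}
\frac{F(r)}{r!}\leqslant\gamma^{k\lfloor r/k\rfloor}\leqslant\gamma^{r-k}\qquad(r\geqslant0).
\end{equation}
Let $\varepsilon$, $L$, $K$, $\rho$ be as in Theorem~\ref{th:4}, with $K>8L$.

Let $U_1,\dots,U_{K-1}$ be independent and uniformly distributed in $(0,1)$. They are distinct with probability one. Put $\beta_1=0$ and
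\begin{equation}
\beta_{s+1}-\beta_s=b_s:=2^{-t}\quad\text{if $U_s$ is the $t$th smallest of } U_1,\dots,U_{K-1}.
\end{equation}
For each of the finitely many possible sequences $(\beta_i)$ we fix a distribution supplied by Theorem~\ref{th:4}. Given $U=(U_s)$, we draw $T$ from the corresponding distribution. Thus \eqref{eq:first} and \eqref{eq:second} hold conditionally on $U$.

Suppose that $T=\{i_0<i_1<\dots<i_r\}$ with $r\geqslant1$. For $1\leqslant a\leqslant r$ let $s_a$ be the index $s\in[i_{a-1},i_a)$ with the least value of $U_s$, and put $S(T)=\{s_1,\dots,s_r\}$. If $|T|\leqslant1$, put $S(T)=\emptyset$. Since the $b_s$ are distinct powers of $2$,
\begin{equation}
b_{s_a}\leqslant\beta_{i_a}-\beta_{i_{a-1}}<2b_{s_a}.
\end{equation}
So the differences $\beta_{i_a}-\beta_{i_{a-1}}$ are distinct and have the same ordering as $-U_{s_1},\dots,-U_{s_r}$. By Theorem~\ref{th:4} this ordering is frequent.

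Call a set $S\subset\{1,\dots,K-1\}$ \emph{good} if it is empty, or if the numbers $-U_s$, $s\in S$, listed by increasing $s$, have a frequent ordering. We have just seen that $S(T)$ is always good. Define
\begin{equation}
\psi(u)=e^2\min\Bigl(1,\Bigl(\frac{8\rho}{u}\Bigr)^2\Bigr),\qquad
Z=\sum_{S\text{ good}}\ \prod_{s\in S}\psi(U_s).
\end{equation}
The variable $Z\geqslant1$ depends only on $U$. We will estimate $\E\log Z$ from both sides.

For a fixed $S$, the ordering of $(-U_s)_{s\in S}$ is uniformly distributed and is independent of the unordered set of these values. Further, $\int_0^1\psi\leqslant16e^2\rho$. Hence \eqref{eq:Fr} gives
\[
\E Z=\sum_{r=0}^{K-1}\binom{K-1}{r}\frac{F(r)}{r!}\Bigl(\int_0^1\psi\Bigr)^r
\leqslant\gamma^{-k}\bigl(1+16e^2\gamma\rho\bigr)^{K}.
\]
By Jensen's inequality,
\begin{equation}
\label{eq:upper}
\E\log Z\leqslant k\log\frac1\gamma+16e^2\gamma L .
\end{equation}

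For the lower bound we keep only the term $S=S(T)$. With $\log^+=\max(0,\log)$ we have
\begin{equation}
\label{eq:term}
\log Z\geqslant2|S(T)|-2\sum_{s\in S(T)}\log^+\frac{U_s}{8\rho}.
\end{equation}
By \eqref{eq:first},
\begin{equation}
\label{eq:size}
\E|S(T)|\geqslant\E|T|-1\geqslant(1-\varepsilon)L-1 .
\end{equation}
Put $M_{ij}=\min_{i\leqslant s<j}U_s$. The sum in \eqref{eq:term} is the sum of $\log^+(M_{ij}/(8\rho))$ over the pairs $i<j$ of neighbouring elements of $T$. We bound it by the sum over all pairs $i<j$ in $T$. Since $\Prob(M_{ij}>u)=(1-u)^{j-i}$, the conditional form of \eqref{eq:second} yields
\begin{align}
\E\sum_{s\in S(T)}\log^+\frac{U_s}{8\rho}
&\leqslant(4+\varepsilon)\rho^2\sum_{i<j}\int_{8\rho}^1(1-u)^{j-i}\,\frac{du}{u}\nonumber\\
&\leqslant(4+\varepsilon)\rho^2K\int_{8\rho}^\infty\frac{du}{u^2}
=\frac{(4+\varepsilon)L}{8}.
\label{eq:cost}
\end{align}

Combining \eqref{eq:upper}--\eqref{eq:cost}, we arrive at
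\begin{equation}
2(1-\varepsilon)L-2-\frac{(4+\varepsilon)L}{4}\leqslant k\log\frac1\gamma+16e^2\gamma L .
\end{equation}
Here $L$ and $\varepsilon$ are independent of $k$ and $\gamma$. Dividing by $L$ and letting $L\to\infty$ and $\varepsilon\to0$, we obtain $1\leqslant16e^2\gamma$. This proves Theorem~\ref{th:1}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:2}}
\label{sec:5}

We will use the following form of the theorem of Szemer\'edi \cite{Sze}.

\begin{theoA}[Szemer\'edi]
For every $k$ and every $\delta>0$ there is an $R$ such that each subset of $\{1,\dots,R\}$ with at least $\delta R$ elements contains a non-constant arithmetic progression of length $k$.
\end{theoA}

Let $\mathcal W\subset\{1,\dots,q\}^N$ be a set of words. By a \emph{box} we mean a set $J\subset\{1,\dots,N\}$ together with a $k$-element set $C_j\subset\{1,\dots,q\}$ for each $j\in J$. We say that $\mathcal W$ \emph{fills} the box if every element of $\prod_{j\in J}C_j$ is the restriction to $J$ of a word of $\mathcal W$. The box with $J=\emptyset$ is filled exactly when $\mathcal W\neq\emptyset$. The next lemma is a known variant of the Sauer--Shelah lemma (cf.\ \cite{KM}, \cite{DSS}).

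\begin{lemma}
\label{lem:4}
For $k\geqslant2$ we have $|\mathcal W|\leqslant\sum(k-1)^{N-|J|}$, where the sum is over the boxes filled by $\mathcal W$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Let $\mathcal W_a$ be the set of words of length $N-1$ which give a word of $\mathcal W$ when the letter $a$ is appended. Consider a box with $J\subset\{1,\dots,N-1\}$ which is filled by exactly $t\geqslant1$ of the sets $\mathcal W_a$. It contributes $t(k-1)^{N-1-|J|}$ to the inductive bound for $|\mathcal W|=\sum_a|\mathcal W_a|$. The set $\mathcal W$ fills this box, and also $\binom tk$ extensions of it to $J\cup\{N\}$. Together these contribute
\[
\Bigl(k-1+\binom tk\Bigr)(k-1)^{N-1-|J|}\geqslant t(k-1)^{N-1-|J|}
\]
to the sum in the lemma.
\end{proof}

Put $q=238k$ and let $N$ be a large multiple of $q$. To each frequent $\pi\in S_N$ we assign the word whose $j$th letter is $\lceil q\pi(j)/N\rceil$. Let $\mathcal W$ be the set of these words. Each word arises from at most $((N/q)!)^q$ permutations. The central multinomial coefficient is at least $q^N/(N+1)^q$, so Theorem~\ref{th:1} gives
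\begin{equation}
\label{eq:words}
|\mathcal W|\geqslant\frac{N!}{119^N((N/q)!)^q}\geqslant\frac{(2k)^N}{(N+1)^q}.
\end{equation}
Choose $\delta=\delta(k)>0$ so small that
\[
\sum_{i\leqslant\delta N}\binom Ni2^{qi}\leqslant(3/2)^N
\]
for all $N$. If all boxes filled by $\mathcal W$ had $|J|\leqslant\delta N$, Lemma~\ref{lem:4} would give $|\mathcal W|\leqslant(3k/2)^N$. This contradicts \eqref{eq:words} for large $N$. So some filled box has $|J|>\delta N$. Passing to a subset of $J$, we find a filled box with
\begin{equation}
|J|\geqslant\delta2^{-q}N,\qquad C_j=\{c_1<\dots<c_k\}\quad\text{for all } j\in J .
\end{equation}

Let $R=R(k)$ be given by Theorem~A for the density $\delta2^{-q-1}$, and let $t$ be any natural number. Apart from at most $Rt$ elements, $\{1,\dots,N\}$ is a disjoint union of progressions of length $R$ and difference $t$. If $N$ is large in terms of $k$ and $t$, then $J$ has density at least $\delta2^{-q-1}$ in one of them. Hence $J$ contains a progression
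\begin{equation}
\label{eq:AP}
j_0+r,\ j_0+2r,\ \dots,\ j_0+kr\qquad\text{with } r\in\{t,2t,\dots,Rt\}.
\end{equation}

Let $\sigma\in S_k$. As the box is filled, there is a frequent $\pi\in S_N$ whose word has the letter $c_{\sigma(a)}$ at the place $j_0+ar$ for each $a=1,\dots,k$. Whenever $d_{n+1},\dots,d_{n+N}$ have ordering $\pi$, the gaps $d_{n+j_0+r},\dots,d_{n+j_0+kr}$ have ordering $\sigma$. Thus $r$ has the property required in Theorem~\ref{th:2}.

Finally, by \eqref{eq:AP} every $t\leqslant X/R$ produces such an $r\leqslant X$, and each $r$ comes from at most $R$ values of $t$. So these $r$ have lower density at least $1/R^2$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:3}}
\label{sec:6}

We make no attempt to obtain a good constant. Put
\begin{equation}
q=2^{90},\qquad \theta=\tfrac14\,100^{-q},
\end{equation}
and suppose that $G(k)\leqslant e^{\theta k}$ for some $k\geqslant1$. We will derive a contradiction, which proves the theorem with $c=e^\theta$. Cutting a frequent sign sequence into pieces of length $k$, we see that
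\begin{equation}
\label{eq:Gr}
G(r)\leqslant2^ke^{\theta r}\qquad(r\geqslant0).
\end{equation}

A composition of $N$ is a division of $N$ points on a line into non-empty groups of adjacent points. For $N\geqslant1$ we encode it by $N-1$ signs. The $a$th sign is $+$ if the $a$th and $(a+1)$st points are in the same group, and $-$ otherwise. Call the composition \emph{good} if $N\leqslant2$, or if its first $N-2$ signs form a frequent sign sequence. By \eqref{eq:Gr} there are at most $2^{k+1}e^{\theta N}$ good compositions of each $N\geqslant0$.

Let $M$ be large. We apply Theorem~\ref{th:4} with
\[
\varepsilon=1/10,\qquad L=100^qM,\qquad K=K_1L,
\]
where $K_1$ is a sufficiently large integer. Thus $\rho=1/K_1$. Let $A_1,\dots,A_M$ be independent and uniformly distributed in $\{1,\dots,q\}$. Starting from the left, we mark off adjacent blocks $\mathcal B_1,\dots,\mathcal B_M$ of $\{1,\dots,K\}$ with
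\begin{equation}
|\mathcal B_j|=100^{A_j}K_1 .
\end{equation}
For the increments $b_s=\beta_{s+1}-\beta_s$ we take distinct powers of $2$, arranged like the columns in \cite{Pin}. That is, $b_s$ increases with $s$ within each block, and every $b_s$ of a block exceeds every $b_s$ of the later blocks. Given $A=(A_j)$, we draw $T$ according to Theorem~\ref{th:4} and put $v_j=|T\cap\mathcal B_j|$.

Let $i_1<\dots<i_N$ be the elements of $T$ which lie in the blocks, and let $D_a=\beta_{i_{a+1}}-\beta_{i_a}$. These elements form an initial segment of $T$, so $\{\beta_{i_1},\dots,\beta_{i_N}\}$ is frequent. For $a\leqslant N-2$ we have
\begin{align*}
D_a<b_{i_{a+1}}\leqslant D_{a+1}&\quad\text{if $i_a$ and $i_{a+1}$ are in the same block},\\
D_{a+1}<b_{i_a}\leqslant D_a&\quad\text{otherwise}.
\end{align*}
Consequently the non-zero terms of $(v_1,\dots,v_M)$ always form a good composition.

We say that an integer $v$ \emph{fits} $a\in\{1,\dots,q\}$ if $10^{2a-1}<v\leqslant10^{2a+1}$. Each $v$ fits at most one $a$. Define
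\begin{equation}
Z=\sum_{\mathbf u}e^{-2\theta(u_1+\dots+u_M)}\,q^{\#\{j:\ u_j\text{ fits }A_j\}},
\end{equation}
where $\mathbf u$ runs over the vectors of $M$ non-negative integers whose non-zero terms form a good composition. This range does not depend on $A$. For a fixed $\mathbf u$, the mean value of the power of $q$ is at most $2^M$. Each composition comes from at most $2^M$ vectors $\mathbf u$. Hence
\begin{equation}
\label{eq:upper2}
\E\log Z\leqslant\log\E Z\leqslant\log\Bigl(4^M\sum_{N\geqslant0}2^{k+1}e^{-\theta N}\Bigr)=M\log4+O_k(1).
\end{equation}

Now condition on $A$ and write $y=100^{A_j}\geqslant100$. By \eqref{eq:first} and \eqref{eq:second},
\[
0.9y\leqslant\E v_j\leqslant1.1y,\qquad \E v_j^2\leqslant4.1y^2+1.1y\leqslant4.2y^2 .
\]
The values $v_j\leqslant y/10$ contribute at most $0.1y$ to $\E v_j$, and the values $v_j>10y$ contribute at most $\E v_j^2/(10y)\leqslant0.42y$. So the values which fit $A_j$ contribute at least $0.38y$. As they do not exceed $10y$, we get
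\begin{equation}
\Prob(v_j\text{ fits }A_j)\geqslant0.038>\frac1{30}.
\end{equation}
Keeping only the term $\mathbf u=(v_1,\dots,v_M)$ of $Z$ and averaging over $A$ and $T$, we conclude that
\begin{equation}
\E\log Z\geqslant\frac{M}{30}\log q-2.2\,\theta L=M(3\log2-0.55).
\end{equation}
Since $\log2>0.55$, this contradicts \eqref{eq:upper2} for large $M$. Theorem~\ref{th:3} is proved. \hfill$\blacksquare$

\end{document}
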